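\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\p{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\ee{\mathrm{e}}
\def\D{{\mathcal E}}
\def\G{{\mathcal G}}
\def\cP{{\mathcal P}}

\title[Poisson-Dirichlet statistics by truncating the Green function]{A short proof of Poisson-Dirichlet statistics for the two-dimensional discrete Gaussian Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
Arguin and Zindy proved that, at low temperature, the overlaps of points sampled from the Gibbs measure of the two-dimensional discrete Gaussian free field are asymptotically $0$ or $1$ and have Poisson-Dirichlet statistics.
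This note gives a short, self-contained proof.
It rests on the fact that truncating the Green function lowers its Dirichlet energy.
Intermediate overlaps are then excluded by one first moment bound and one integration by parts, with no analysis of the boundary.
The same truncation yields the leading order of the maximum, which is the only fact about extremes that is used.
}

\bigskip

\section{Introduction}

\subsection{The model}

Let $V_N:=\{1,\dots,N\}^2$. Let $(S_n,n\geq 0)$ be a simple random walk on $\Z^2$, started at $v$ under $P_v$, and let $\tau$ be its exit time from $V_N$.
The Gaussian free field (GFF) is the centered Gaussian vector $\phi=(\phi_v,v\in V_N)$ whose covariance is the Green function
$$
\E[\phi_v\phi_w]=G(v,w):=E_v\Big[\sum_{n=0}^{\tau-1}1_{\{S_n=w\}}\Big].
$$
We write $G_v:=G(v,\cdot)$ and $M:=\max_{v\in V_N}\phi_v$. By Lemma \ref{lem: green} in the appendix, the largest variance is
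\begin{equation}
\label{eqn: L}
L:=\max_{v\in V_N}G(v,v)=\frac{1}{\pi}\log N^2+O(1).
\end{equation}
All asymptotics refer to $N\to\infty$, and $C$ denotes an absolute constant that may change from line to line.

\subsection{Main results}

Set $\beta_c:=\sqrt{2\pi}$. Bolthausen, Deuschel \& Giacomin \cite{bdg} found that $M/L\to\beta_c$, exactly as for $N^2$ independent Gaussians of variance $L$.
Daviaud \cite{daviaud} obtained the same agreement for the log-number of high points, and Arguin \& Zindy \cite{az} extended it to the {\it Gibbs measure}
$$
\G_{\beta,N}(\{v\}):=\frac{\ee^{\beta\phi_v}}{Z_N(\beta)},\qquad Z_N(\beta):=\sum_{v\in V_N}\ee^{\beta\phi_v}.
$$
Our aim is to give a simpler proof of their two theorems.

Given $\phi$, let the {\it replicas} $v_1,v_2,\dots$ be independent samples from $\G_{\beta,N}$, and let $\langle\cdot\rangle$ denote the average over them. The {\it overlaps} and the {\it two-overlap distribution function} are
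$$
q_{ll'}:=\frac{G(v_l,v_{l'})}{L}\in[0,1],\qquad x_{\beta,N}(r):=\E\big\langle 1_{\{q_{12}\leq r\}}\big\rangle .
$$
The first theorem is the {\it one-step replica symmetry breaking} of the model.

\begin{theorem}[\cite{az}, Theorem 1.1]
\label{thm: overlap}
Let $\beta>\beta_c$. The law of $q_{12}$ under $\E\langle\cdot\rangle$ converges weakly to $\frac{\beta_c}{\beta}\delta_0+(1-\frac{\beta_c}{\beta})\delta_1$. That is,
$$
\lim_{N\to\infty}x_{\beta,N}(r)=
\begin{cases}
\beta_c/\beta &\text{ for $0<r<1$,}\\
1 &\text{ for $r=1$.}
\end{cases}
$$
\end{theorem}

The second theorem gives the joint law of the overlaps. For $0<\alpha<1$, let $(\eta_i,i\in\N)$ be the atoms, in decreasing order, of a Poisson process on $(0,\infty)$ with intensity $x^{-\alpha-1}dx$. The sequence $\xi_i:=\eta_i/\sum_j\eta_j$ is a {\it Poisson-Dirichlet variable} of parameter $\alpha$.

\begin{theorem}[\cite{az}, Theorem 1.2]
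\label{thm: PD}
Let $\beta>\beta_c$, and let $\xi$ be Poisson-Dirichlet of parameter $\beta_c/\beta$. For every $s\geq 2$ and every continuous $F:[0,1]^{s(s-1)/2}\to\R$,
$$
\lim_{N\to\infty}\E\big\langle F\big((q_{ll'})_{l<l'\leq s}\big)\big\rangle
=E\Big[\sum_{k_1,\dots,k_s\in\N}\xi_{k_1}\cdots\xi_{k_s}\,F\big((\delta_{k_lk_{l'}})_{l<l'\leq s}\big)\Big].
$$
\end{theorem}

\begin{remark}
In \cite{az} the covariance is divided by $\frac1\pi\log N^2$. We divide by $L$, as in \cite{pain-zindy}, so that overlaps cannot exceed $1$.
The two overlaps differ by $O(1/\log N)$ uniformly. They therefore have the same joint weak limits, and the same limit of $x_{\beta,N}(r)$ for $0<r<1$.
The statement in \cite{az} also lists $r=0$. This must be read in the sense of weak convergence, as in the proof given there: since $G>0$, one has $x_{\beta,N}(0)=0$ for every $N$.
\end{remark}

We know of three earlier approaches to results of this kind.
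Arguin \& Zindy \cite{az14,az} adapt a technique of Bovier \& Kurkova \cite{bovier-kurkova}, in which the overlap distribution is read from the derivative of a perturbed free energy.
For the GFF, they compute that free energy by a comparison with a two-level hierarchical model and a multiscale count of high points. They must also remove a boundary layer and match overlaps with distances.
Ouimet applied this scheme to scale-dependent variances \cite{ouimet17} and recently to a model of the zeta function \cite{ouimet26}.
Second, Jagannath \cite{jagannath} treats the branching random walk by first excluding intermediate overlaps, using barrier estimates and the tightness of the centered maximum. The corresponding geometric result for the GFF is due to Ding \& Zeitouni \cite{ding-zeitouni}.
Third, Biskup \& Louidor \cite{biskup-louidor} derive the limit of the Gibbs measure itself from the full extremal process; see Pain \& Zindy \cite{pain-zindy} for the consequences on overlaps, and Ganguly \& Nam \cite{ganguly-nam} for Poisson-Dirichlet limits of other fields. This gives more than the two theorems above, but needs a much finer analysis.

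Our proof is closest to the first approach. From \cite{bovier-kurkova,az} we keep the idea of perturbing the field and integrating by parts, and as in \cite{jagannath} we find the support of the overlap before its weights.
There are two changes.
The perturbation is built from the values of the Green function instead of from boxes, so that its covariance with the field is an {\it exact} function of the overlaps, up to the boundary.
Moreover, no perturbed free energy is computed, because a first moment upper bound is enough.
The only results used without proof are textbook facts: the basic properties of the potential kernel, Gaussian integration by parts, Gaussian concentration, and the formulas of Cameron-Martin and Mecke.

The perturbation is constructed in Section \ref{sect: truncated}, and both theorems are proved in Section \ref{sect: overlap}.
The argument uses the leading order of the maximum. Section \ref{sect: max} gives a short proof of it, which a reader willing to quote \cite{bdg} may skip.
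Standard facts are collected in the appendix.

\section{The Dirichlet form and a truncated GFF}
\label{sect: truncated}

Extend all functions on $V_N$ by $0$ to $\Z^2$. The {\it Dirichlet form} is
$$
\D(f,h):=\frac14\sum_{\{x,y\}}\big(f(x)-f(y)\big)\big(h(x)-h(y)\big)=\sum_{x\in V_N}f(x)\Big(h(x)-\frac14\sum_{y\sim x}h(y)\Big),
$$
where the first sum is over the edges of $\Z^2$. Conditioning on the first step of the walk gives $G_v(x)-\frac14\sum_{y\sim x}G_v(y)=1_{\{x=v\}}$ for $x\in V_N$. Hence
\begin{equation}
\label{eqn: reproducing}
\D(f,G_v)=f(v),\qquad v\in V_N.
\end{equation}

For $v\in V_N$ and real $k\geq0$, define the {\it field at $v$ truncated at level $k$} by
$$
\phi_v(k):=\D\big(\min\{G_v,k\},\phi\big).
$$
It is a linear function of $\phi$, and a discrete relative of the circle average of the continuum GFF, see \cite{duplantier-sheffield}.
The variance bound below is an instance of the classical contraction property of Dirichlet forms \cite{beurling-deny}.

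\begin{lemma}
\label{lem: truncation}
For all $v,w\in V_N$ and $k\geq 0$,
$$
\E[\phi_v(k)\phi_w]=\min\{G(v,w),k\},\qquad \E[\phi_v(k)^2]\leq k.
$$
\end{lemma}

\begin{proof}
Let $f:=\min\{G_v,k\}$. By linearity and \eqref{eqn: reproducing}, $\E[\phi_v(k)\phi_w]=\D(f,G_w)=f(w)$. By linearity again, $\E[\phi_v(k)^2]=\D(f,f)$.
Along each edge, the increment of $f$ is that of $G_v$ multiplied by a number in $[0,1]$. Therefore $\D(f,f)\leq\D(f,G_v)=f(v)\leq k$.
\end{proof}

The perturbation that we use is
$$
Y_v:=2\phi_v(k_v)-\phi_v,\qquad k_v:=G(v,v)/2.
$$
Lemma \ref{lem: truncation} gives
\begin{equation}
\label{eqn: tent}
\E[Y_v\phi_w]=\min\big\{G(v,w),\,G(v,v)-G(v,w)\big\},
\end{equation}
as well as
\begin{equation}
\label{eqn: Y}
\E[Y_v\phi_v]=0,\qquad \E[Y_v^2]\leq 4k_v-4k_v+G(v,v)\leq L.
\end{equation}
The covariance \eqref{eqn: tent} is nonnegative by Lemma \ref{lem: green}, and it detects precisely the intermediate values of $G(v,w)$.

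The other ingredient is the theorem of \cite{bdg}, in the following form. It is deduced from Lemma \ref{lem: truncation} in Section \ref{sect: max}.

\begin{theorem}
\label{thm: max}
The ratio $M/L$ converges to $\beta_c$ in $L^1(\p)$.
\end{theorem}

\section{Proof of Theorems \ref{thm: overlap} and \ref{thm: PD}}
\label{sect: overlap}

Throughout this section, $\beta>\beta_c$ is fixed and $\alpha:=\beta_c/\beta$.

\subsection{The Gibbs measure close to the maximum}

We first check that a sampled point has maximal height to leading order.

\begin{lemma}
\label{lem: energy}
We have $\E\big\langle|\phi_{v_1}-\beta_cL|\big\rangle=o(L)$.
\end{lemma}

\begin{proof}
Since $\langle\ee^{-(\beta-\beta_c)\phi_{v_1}}\rangle=Z_N(\beta_c)/Z_N(\beta)$, Jensen's inequality gives
$$
(\beta-\beta_c)\langle\phi_{v_1}\rangle\geq\log Z_N(\beta)-\log Z_N(\beta_c)\geq\beta M-\log Z_N(\beta_c).
$$
By \eqref{eqn: L}, $\E\log Z_N(\beta_c)\leq\log\E Z_N(\beta_c)\leq\log N^2+\pi L=\beta_c^2L+O(1)$.
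Theorem \ref{thm: max} then yields $\E\langle\phi_{v_1}\rangle\geq\beta_cL-o(L)$. As $\phi_{v_1}\leq M$, we conclude that
\[
\E\big\langle|\phi_{v_1}-\beta_cL|\big\rangle\leq\E[M]-\E\langle\phi_{v_1}\rangle+\E|M-\beta_cL|=o(L).\qedhere
\]
\end{proof}

\subsection{A first moment version of the Bovier-Kurkova technique}

By Lemma \ref{lem: energy}, the height of a sampled point already saturates the first moment bound.
Subtracting $tY_v$ from the field changes this bound only by $O(t^2L)$, so it cannot raise the height by order $tL$.
Integration by parts shows that it would do so if intermediate overlaps had positive probability.

\begin{proposition}
\label{prop: zero one}
Both $\E\langle1-q_{11}\rangle$ and $\E\langle\min\{q_{12},1-q_{12}\}\rangle$ converge to $0$.
\end{proposition}

\begin{proof}
Let $\Delta_N:=\E\langle\min\{q_{12},q_{11}-q_{12}\}\rangle\geq0$. Integration by parts (Lemma \ref{lem: ibp} with $s=1$ and $F=1$) and \eqref{eqn: tent} give
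$$
\E\langle Y_{v_1}\rangle=-\beta L\Delta_N.
$$
Fix $t>0$ and let $X_v:=\beta_c\phi_v-tY_v$. By \eqref{eqn: Y}, $\frac12\E[X_v^2]\leq\pi G(v,v)+t^2L/2$.
A Gibbs average is at most a maximum, so the first moment bound of Lemma \ref{lem: first moment} gives
$$
\beta_c\E\langle\phi_{v_1}\rangle+t\beta L\Delta_N-\pi L\,\E\langle q_{11}\rangle-\frac{t^2L}{2}
\leq\E\max_{v\in V_N}\Big(X_v-\frac12\E[X_v^2]\Big)\leq\log N^2.
$$
The first term is $2\pi L+o(L)$ by Lemma \ref{lem: energy}, and $\log N^2=\pi L+O(1)$. Dividing by $L$, we obtain
\begin{equation}
\label{eqn: key}
\pi\,\E\langle1-q_{11}\rangle+t\beta\Delta_N\leq\frac{t^2}{2}+o(1).
\end{equation}
Both terms on the left are nonnegative. Hence $\limsup\E\langle1-q_{11}\rangle\leq t^2/(2\pi)$ and $\limsup\Delta_N\leq t/(2\beta)$. Since $t$ is arbitrary, both limits are $0$.
Finally, $\E\langle\min\{q_{12},1-q_{12}\}\rangle\leq\Delta_N+\E\langle1-q_{11}\rangle$.
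\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: overlap}]
By Proposition \ref{prop: zero one}, every subsequential limit of the law of $q_{12}$ is carried by $\{0,1\}$. Lemmas \ref{lem: ibp} and \ref{lem: energy} give
$$
\E\langle q_{11}-q_{12}\rangle=\frac{\E\langle\phi_{v_1}\rangle}{\beta L}\longrightarrow\alpha .
$$
Since $\E\langle q_{11}\rangle\to1$, the limit law has mean $1-\alpha$. It is therefore $\alpha\delta_0+(1-\alpha)\delta_1$.
\end{proof}

\subsection{The joint law of the overlaps}

This step is standard and is included for completeness. For overlaps in $\{0,1\}$, the Ghirlanda-Guerra identities \cite{ghirlanda-guerra} become the rule of the Chinese restaurant process \cite{pitman}.
The argument goes back to Talagrand \cite[Chapter 1]{talagrand}; see also \cite{az14,jagannath,ouimet26}.

\begin{proof}[Proof of Theorem \ref{thm: PD}]
The array $(q_{ll'})_{l,l'\geq1}$ takes values in the compact space $[0,1]^{\N\times\N}$. Let $R=(R_{ll'})$ be a subsequential limit in law under $\E\langle\cdot\rangle$.
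By Proposition \ref{prop: zero one}, $R_{ll}=1$ and $R_{ll'}\in\{0,1\}$ almost surely.
As a limit of covariance matrices, $R$ is positive semidefinite. It is thus the Gram matrix of unit vectors, any two of which are equal or orthogonal.
So $R_{ll'}=1$ defines an equivalence relation. Let $\Pi_s$ be the partition that it induces on $\{1,\dots,s\}$.

Fix a partition $\cP$ of $\{1,\dots,s\}$, a block $b$ of $\cP$, and $j\in b$.
Let $F_{\cP}$ be the product, over $l<l'\leq s$, of $q_{ll'}$ if $l$ and $l'$ share a block and of $1-q_{ll'}$ otherwise. Evaluated at $R$, this is the indicator of $\{\Pi_s=\cP\}$.
By Lemma \ref{lem: ibp},
$$
\frac{1}{\beta L}\E\langle\phi_{v_j}F_{\cP}\rangle=\E\Big\langle F_{\cP}\Big(\sum_{l=1}^sq_{jl}-s\,q_{j,s+1}\Big)\Big\rangle.
$$
Pass to the limit, using Lemma \ref{lem: energy} on the left side. After rearranging, we get
\begin{equation}
\label{eqn: crp}
P\big(\Pi_s=\cP,\ \text{$s+1$ joins $b$ in $\Pi_{s+1}$}\big)=\frac{\#b-\alpha}{s}\,P(\Pi_s=\cP).
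\end{equation}
If $s+1$ joins no block, it forms a singleton. Hence \eqref{eqn: crp} determines the law of every $\Pi_s$ by induction.
By Lemma \ref{lem: PD}, the partitions obtained by sampling indices $k_1,k_2,\dots$ from $\xi$ also satisfy \eqref{eqn: crp}.
Every subsequential limit $R$ therefore has the law of $(\delta_{k_lk_{l'}})$, which proves the theorem.
\end{proof}

\begin{remark}
Lemma \ref{lem: truncation} and the bounds $0\leq G(v,w)\leq G(v,v)$ hold for the GFF on any finite connected weighted graph with zero values on a nonempty boundary.
Hence the proofs of this section, with $\beta_c^2/2$ in place of $\pi$, apply to any sequence of such graphs for which
$$
L\to\infty,\qquad \frac{\log\#V_N}{L}\to\frac{\beta_c^2}{2},\qquad \frac{M}{L}\to\beta_c\ \text{ in $L^1(\p)$},
$$
for some $\beta_c>0$. Such fields are {\it extremal} in the terminology of Chatterjee \cite{chatterjee}.
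\end{remark}

\section{The maximum of the GFF: proof of Theorem \ref{thm: max}}
\label{sect: max}

Since $\operatorname{Var}(M)\leq L$ by Lemma \ref{lem: concentration}, it suffices to show that $\E[M]/L\to\beta_c$.

\subsection{Proof of the upper bound}

Lemma \ref{lem: first moment} and \eqref{eqn: L} give
$$
\E[M]\leq\sqrt{2L\log N^2}=\beta_cL+O(1).
$$

\subsection{Proof of the lower bound}

We plant a high point by a change of measure and show that the entropy cost is $o(L)$.
The change of measure is the size-biasing of Kahane \& Peyri\`ere \cite{kahane-peyriere}. The return to the original measure is the usual duality between entropy and concentration, see \cite{bobkov-gotze}.

Let $B$ be the set of points of $V_N$ at distance at least $N/4$ from $\Z^2\setminus V_N$, so that $\#B\geq N^2/C$. Define
$$
W=W(\phi):=\frac{1}{\#B}\sum_{w\in B}\ee^{\beta_c\phi_w-\pi G(w,w)}.
$$
Then $\E[W]=1$. By the Cameron-Martin formula, weighting $\p$ by $\ee^{\beta_c\phi_v-\pi G(v,v)}$ shifts the field by $\beta_cG_v$. Thus, for measurable $h$ of at most linear growth,
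\begin{equation}
\label{eqn: CM}
\E[W\,h(\phi)]=\frac{1}{\#B}\sum_{v\in B}\E[h(\phi+\beta_cG_v)].
\end{equation}
The maximum of $\phi+\beta_cG_v$ is at least $\phi_v+\beta_cG(v,v)$. So \eqref{eqn: CM} and Lemma \ref{lem: green} give
\begin{equation}
\label{eqn: planted}
\E[WM]\geq\beta_cL-C.
\end{equation}

\begin{lemma}
\label{lem: entropy}
We have $\E[W\log W]\leq\beta_c\sqrt{2L\log(L+1)}+\log(CL)$.
\end{lemma}

\begin{proof}
By \eqref{eqn: CM}, it is enough to bound $\E\log W(\phi+\beta_cG_v)$ for a fixed $v\in B$. Let
$$
k(w):=\lfloor G(v,w)\rfloor\in\{0,\dots,\lfloor L\rfloor\},\qquad \psi_w:=\phi_w-\phi_v(k(w)).
$$
Then
\begin{equation}
\label{eqn: split}
\log W(\phi+\beta_cG_v)\leq\beta_c\max_{k=0,\dots,\lfloor L\rfloor}\phi_v(k)+\log U,
\end{equation}
where
$$
U:=\frac{1}{\#B}\sum_{w\in B}\ee^{\beta_c\psi_w+2\pi G(v,w)-\pi G(w,w)}.
$$
The maximum in \eqref{eqn: split} has expectation at most $\sqrt{2L\log(L+1)}$, by Lemmas \ref{lem: truncation} and \ref{lem: first moment}.
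Lemma \ref{lem: truncation} also gives
$$
\E[\psi_w^2]\leq G(w,w)-2k(w)+k(w)\leq G(w,w)-G(v,w)+1.
$$
Therefore, by Lemma \ref{lem: green},
$$
\E[U]\leq\frac{\ee^{\pi}}{\#B}\sum_{w\in B}\ee^{\pi G(v,w)}\leq C\sum_{w\in V_N}\frac{1}{1+\|v-w\|^2}\leq CL.
$$
The lemma follows from $\E\log U\leq\log\E[U]$.
\end{proof}

Fix $t>0$. Jensen's inequality for the probability measure $W\,d\p$, followed by Lemma \ref{lem: concentration}, gives
$$
\begin{aligned}
t\big(\E[WM]-\E[M]\big)-\E[W\log W]&=\E\Big[W\log\frac{\ee^{t(M-\E[M])}}{W}\Big]\\
&\leq\log\E\big[\ee^{t(M-\E[M])}\big]\leq\frac{t^2L}{2}.
\end{aligned}
$$
By \eqref{eqn: planted} and Lemma \ref{lem: entropy}, it follows that $\liminf\E[M]/L\geq\beta_c-t/2$. Letting $t\to0$ completes the proof of Theorem \ref{thm: max}. \qed

\section{Appendix}

The facts in this appendix are all classical. We start with the Green function.

\begin{lemma}
\label{lem: green}
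For all $v,w\in V_N$,
$$
0<G(v,w)\leq G(v,v),\qquad G(v,w)\leq\frac1\pi\log\frac{N^2}{1+\|v-w\|^2}+C.
$$
If $v$ is at distance at least $N/4$ from $\Z^2\setminus V_N$, then $G(v,v)\geq\frac1\pi\log N^2-C$.
\end{lemma}

\begin{proof}
The first claim holds because
$$
G(v,w)=G(w,v)=P_w(S\text{ visits $v$ before }\tau)\,G(v,v).
$$
By Proposition 4.6.2 and Theorem 4.4.4 of \cite{lawler-limic},
$$
G(v,w)=E_v[a(S_\tau-w)]-a(v-w),
$$
where the potential kernel satisfies $a(x)=\frac1\pi\log(1+\|x\|^2)+O(1)$ uniformly on $\Z^2$.
Now use $\|S_\tau-w\|\leq2N$ for the upper bound and $\|S_\tau-v\|\geq N/4$ for the lower bound.
\end{proof}

The next three lemmas hold for general Gaussian vectors.

\begin{lemma}
\label{lem: first moment}
If $X_1,\dots,X_n$ are centered Gaussian variables, then
$$
\E\max_{i}\Big(X_i-\frac12\E[X_i^2]\Big)\leq\log n.
$$
If their variances are at most $\sigma^2$, then $\E\max_iX_i\leq\sqrt{2\sigma^2\log n}$.
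\end{lemma}

\begin{proof}
The first maximum is at most $\log\sum_i\ee^{X_i-\E[X_i^2]/2}$, and the sum has mean $n$. Apply Jensen's inequality.
For the second claim, apply the first to $(\lambda X_i)$ and optimize over $\lambda>0$.
\end{proof}

\begin{lemma}
\label{lem: ibp}
Let $(X_v,v\in V_N)$ be linear functions of $\phi$, and set $K(v,w):=\E[X_v\phi_w]$. For any deterministic function $F$ of $(v_1,\dots,v_s)$ and any $j\leq s$,
$$
\E\langle X_{v_j}F\rangle=\beta\,\E\Big\langle F\Big(\sum_{l=1}^sK(v_j,v_l)-sK(v_j,v_{s+1})\Big)\Big\rangle.
$$
\end{lemma}

\begin{proof}
Fix $v_1,\dots,v_s$ and let $h(\phi):=\prod_{l\leq s}\G_{\beta,N}(\{v_l\})$. Gaussian integration by parts reads $\E[X_{v_j}h]=\sum_wK(v_j,w)\,\E[\partial h/\partial\phi_w]$, and
$$
\frac{\partial h}{\partial\phi_w}=\beta h\Big(\sum_{l=1}^s1_{\{v_l=w\}}-s\,\G_{\beta,N}(\{w\})\Big).
$$
Multiply by $F$ and sum over $v_1,\dots,v_s$.
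\end{proof}

The maximum $M$ is a $\sqrt L$-Lipschitz function of a standard Gaussian vector. Gaussian concentration \cite[Theorems 5.5 and 5.8]{blm} therefore gives the following.

\begin{lemma}
\label{lem: concentration}
We have $\operatorname{Var}(M)\leq L$ and $\log\E[\ee^{t(M-\E[M])}]\leq t^2L/2$ for all $t\in\R$.
\end{lemma}

The last lemma is the sampling rule for Poisson-Dirichlet weights, see \cite{pitman}.

\begin{lemma}
\label{lem: PD}
Let $\xi$ be Poisson-Dirichlet of parameter $\alpha\in(0,1)$. Given $\xi$, let $k_1,k_2,\dots$ be independent with law $\xi$. Let $\Pi_s$ be the partition of $\{1,\dots,s\}$ in which $l$ and $l'$ share a block if and only if $k_l=k_{l'}$. Then \eqref{eqn: crp} holds.
\end{lemma}

\begin{proof}
Let $\cP$ have blocks of sizes $n_1,\dots,n_m$, and let $T:=\sum_i\eta_i$. Then $P(\Pi_s=\cP)=E[T^{-s}\Sigma]$, where $\Sigma$ is the sum of $\eta_{i_1}^{n_1}\cdots\eta_{i_m}^{n_m}$ over distinct $i_1,\dots,i_m$.
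For $u>0$, the multivariate Mecke formula \cite[Theorem 4.4]{last-penrose} gives
$$
E[\ee^{-uT}\Sigma]=E[\ee^{-uT}]\prod_{i=1}^m\int_0^\infty x^{n_i-\alpha-1}\ee^{-ux}dx=E[\ee^{-uT}]\,u^{m\alpha-s}\prod_{i=1}^m\Gamma(n_i-\alpha).
$$
Since $T^{-s}=\Gamma(s)^{-1}\int_0^\infty u^{s-1}\ee^{-uT}du$, we get
$$
P(\Pi_s=\cP)=\frac{\prod_{i=1}^m\Gamma(n_i-\alpha)}{\Gamma(s)}\int_0^\infty u^{m\alpha-1}E[\ee^{-uT}]\,du.
$$
Increasing $n_i$ and $s$ by one multiplies this expression by $(n_i-\alpha)/s$.
\end{proof}

\end{document}
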